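\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problemgpf}{Problem I}
\renewcommand{\theproblemgpf}{\unskip}
\numberwithin{equation}{section}
\def\rRe{\mathrm{Re}\,}
\def\rIm{\mathrm{Im}\,}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cI{\mathcal{I}}
\def\vG{\varGamma}
\def\hgF{{}_2F_1}
\def\ts{\textstyle}
\def\const{\mathrm{const}}
\title{\bf A Trigonometric Constraint on Hypergeometric Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Kusakabe proved that strong arithmetic conditions must hold if
$\hgF(pw+a,b;rw;x)$, with $0<p<r$ and $0<x<1$, is a non-elementary quotient
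of gamma functions in $w$.
We give a short proof of their main results, with no use of contiguous
relations.
A computation of residues reduces the problem to the proportionality of two
sine functions.
This also gives a complete classification: up to rescaling $w$, the three
known identities are the only ones.
\end{abstract}

\section{Introduction} \label{sec:intro}

To a sextuple $\lambda=(p,q,r;a,b;x)\in\bR^6$ with $r>0$ and $0<x<1$ we
attach the meromorphic function $f(w;\lambda):=\hgF(pw+a,qw+b;rw;x)$, where
$\hgF$ is the Gauss hypergeometric series.
The following problem is studied in \cite{Iwasaki1,Iwasaki2,IK}.

\begin{problemgpf}
Decide for which $\lambda$ there is a {\sl gamma product formula} (GPF)
\begin{equation} \label{eqn:GPF}
f(w;\lambda)=C\cdot d^w\cdot
\frac{\vG(w+u_1)\cdots\vG(w+u_m)}{\vG(w+v_1)\cdots\vG(w+v_n)},
\qquad w\in\bC,
\end{equation}
with constants $C,d\in\bC^{\times}$ and $u_i,v_i\in\bC$.
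\end{problemgpf}

Such a $\lambda$ is called a {\sl solution}.
We call $\lambda$ {\sl non-elementary} if $f(w;\lambda)$ has infinitely many
poles.
For $k\in\bN=\bZ_{\ge1}$ the {\sl multiple} $k\lambda:=(kp,kq,kr;a,b;x)$
satisfies $f(w;k\lambda)=f(kw;\lambda)$, so Gauss's multiplication formula
shows that multiples of solutions are solutions.
A solution that is not a proper multiple of a solution is {\sl primitive}.

Our subject is the region
\[
\cI:=\{\lambda=(p,0,r;a,b;x)\in\bR^6 \mid 0<p<r,\ 0<x<1\}.
\]
Following \cite{Iwasaki2}, the {\sl dual} and the {\sl reciprocal} of
$\lambda\in\cI$ are
\begin{alignat*}{2}
\lambda'&:=(p,0,r;\,a',1-b;\,x), & a'&:=1-\frac{2p}{r}-a,\\
\check\lambda&:=(-p,0,r-p;\,\check a,1-b;\,1-x), \qquad &
\check a&:=\frac{r(1-a)-pb}{r-p}.
\end{alignat*}
The first constraints in this region are due to Iwasaki
\cite[Theorem 2.4]{Iwasaki1}.

\begin{theorem} \label{thm:recall}
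Every non-elementary solution in $\cI$ has $p,r\in\bZ$, $r-p\in2\bZ$ and
$b=1/2$.
\end{theorem}

Iwasaki and Kusakabe \cite{IK} went much further.
They showed that $s:=r/p$ is an integer, that $s$ determines $x$, and that
each $s$ allows at most $s-1$ values of $a$.
Their proof starts from Theorem \ref{thm:recall} and from the theorem of
\cite{Iwasaki1} that these solutions come from contiguous relations.
It continues through contiguous matrices, truncated hypergeometric products,
terminating sums and a connection formula.
Their bound on the degree of $x$ needs, in addition, a study of the complex
roots of a trinomial and individual irreducibility checks for $s\le25$.
Infinitely many values of $s$ are left open.

In this article we reprove the main results of \cite{IK}, together with
Theorem \ref{thm:recall}, using only classical facts.
The idea is to let $w$ go to the left.
A GPF is then asymptotic to a periodic function, whose residues are values of
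the dual series and are easy to estimate.
This determines the periodic function.
Comparing it with that of the dual gives an identity
\[
\sin\pi\{(r-2p)w-2a\}=\const\cdot\sin\pi(pw+a),
\]
which is possible only for $s=2$ or $s=3$.

Several ingredients have precedents.
Comparing $f(w;\lambda)$ with Stirling's formula, and studying its poles
asymptotically, are methods of \cite{Iwasaki1}.
Duality, reciprocity and the use of a connection formula for the latter come
from \cite{Iwasaki2}.
Our formula \eqref{eqn:P}, written for $\lambda'$, is essentially the
constancy of the function $\chi$ in \cite[Lemma 4.3]{IK}, which is also proved
there by Liouville's theorem, but after the theory of contiguous relations is
in place.
Interpolation by Carlson's theorem is a standard device
\cite[\S2.8]{AAR}; see \cite{BF} for a related treatment of GPFs.
What appears to be new is the direct derivation of \eqref{eqn:P} and of
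duality from the residues, the sine identity, and the resulting classification.

\section{Main Results} \label{sec:results}

Everything will follow from the next theorem and its proof.

\begin{theorem} \label{thm:list}
The non-elementary solutions in $\cI$ are exactly the multiples of
\[
\lambda_1=(1,0,3;\,0,\tfrac12;\,\tfrac34),\quad
\lambda_2=(1,0,3;\,\tfrac13,\tfrac12;\,\tfrac34),\quad
\lambda_3=(2,0,4;\,0,\tfrac12;\,2\sqrt2-2).
\]
\end{theorem}

That these three are solutions is known.
Their GPFs, taken in \cite[Examples 2.4 and 2.5]{IK} from Ebisu's tables
\cite{Ebisu} and reproved in \S\ref{ss:exist}, are
\begin{subequations} \label{eqn:three}
\begin{align}
f(w;\lambda_1)&=\frac{2}{\sqrt3}\cdot
\frac{\vG(w+1/3)\,\vG(w+2/3)}{\vG(w+1/2)^2}, \label{eqn:sol1}\\
f(w;\lambda_2)&=\frac{2}{\sqrt3}\cdot
\frac{\vG(w)\,\vG(w+2/3)}{\vG(w+1/6)\,\vG(w+1/2)}, \label{eqn:sol2}\\
f(w;\lambda_3)&=\frac{1}{\sqrt{2-\sqrt2}}\cdot
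\frac{\vG(w+1/4)\,\vG(w+3/4)}{\vG(w+3/8)\,\vG(w+5/8)}. \label{eqn:sol3}
\end{align}
\end{subequations}

The remaining theorems are the main results of \cite{IK}.
In each of them $\lambda=(p,0,r;a,1/2;x)\in\cI$ is a non-elementary solution
and $s=r/p$.

\begin{theorem}[{\cite[Theorem 2.1]{IK}}] \label{thm:a-x}
The following hold.
\begin{enumerate}
\item The dual $\lambda'$ is a non-elementary solution.
\item We have $s\in\bZ_{\ge2}$ and $p(s-1)\in2\bZ$. Moreover $a=j/s$ and
$a'=j'/s$ with $j,j'\in\bZ_{\ge0}$ and $j+j'=s-2$.
\item The number $x$ is the only zero in $(0,1)$ of
$\varphi_s(z):=(s-1)^{s-1}z^s-s^s(1-z)^{s-1}$.
\end{enumerate}
\end{theorem}

For $u\in\bR$ and $k\in\bN$ put $[u]_k:=\{(u+l)/k \mid l=0,\dots,k-1\}$.
For a finite multiset $S$ put $\vG_S(w):=\prod_{u\in S}\vG(w+u)$.
Unions, differences and inclusions take multiplicities into account.

\begin{theorem}[{\cite[Theorem 2.2]{IK}}] \label{thm:gpf}
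The multiset $U:=[a]_p\sqcup[-a]_{r-p}\sqcup[-\frac12]_r$ splits as
$U=V\sqcup V^*$, with $|V|=|V^*|=r$ and $[a]_p\subset V$, in such a way that
\begin{equation} \label{eqn:gpfs}
f(w;\lambda)=C\,\frac{\vG_{[0]_r}(w)}{\vG_V(w)},\quad
f(w;\lambda')=C'\,\frac{\vG_{[0]_r}(w)}{\vG_{V'}(w)},\quad
f(w;\check\lambda)=\check C\,\frac{\vG_{[0]_{r-p}}(w)}{\vG_{\check V}(w)}.
\end{equation}
Here $C,C',\check C$ are nonzero constants and
\[
V':=\{1-\tfrac2r-v \mid v\in V^*\},\quad
\check V:=\{v-c \mid v\in V\setminus[a]_p\},\quad
c:=\frac{1/2-a}{r-p}.
\]
Each of $V$ and $V'$ has sum $(r-1)/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.3 and 2.7]{IK}}] \label{thm:degree}
Let $\deg x$ be the degree of $x$ over $\mathbb{Q}$.
\begin{enumerate}
\item If $s=2$ then $\deg x=2$. If $s\ge3$ then
$\deg x>(s-1)(\log p_s)/(1+\log(s-1))$, where $p_s$ is the smallest prime
dividing $s-1$. A bound on $\deg x$ leaves finitely many values of $s$.
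\item If $\lambda$ is primitive, then $\deg x=1$ exactly when
$\lambda\in\{\lambda_1,\lambda_2\}$, and $\deg x=2$ exactly when
$\lambda=\lambda_3$.
\end{enumerate}
\end{theorem}

The article is organized as follows.
In \S\ref{sec:res} we compute the residues of $f(w;\lambda)$ and the periodic
factor of a GPF.
In \S\ref{sec:dual} we establish duality and the sine identity, which finishes
the proof of Theorem \ref{thm:a-x} and of the necessity in Theorem
\ref{thm:list}.
The explicit formulas are verified in \S\ref{sec:explicit}, where the other
proofs are completed.

\section{Residues and the Periodic Factor} \label{sec:res}

Fix $\lambda=(p,0,r;a,b;x)\in\cI$; no integrality is assumed.
We use the abbreviations
\[
\alpha:=pw+a,\qquad \gamma:=rw,\qquad w^*:=\frac2r-w,
\]
so that
\[
f(w;\lambda)=\hgF(\alpha,b;\gamma;x),\qquad
f(w^*;\lambda')=\hgF(1-\alpha,1-b;2-\gamma;x).
\]
We also need three positive constants, which are the same for $\lambda$ and
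$\lambda'$:
\[
\theta:=\frac pr=\frac1s,\qquad L:=\frac{s-1}{1-x},\qquad
\rho:=\theta xL^{1-\theta}.
\]
Since $\rho^s=(s-1)^{s-1}x^s/\{s^s(1-x)^{s-1}\}$, the equation $\rho=1$ is
equivalent to $\varphi_s(x)=0$.
As $\varphi_s$ increases strictly on $(0,1)$, this equation determines $x$
from $s$.
Stirling's formula is used in the form
$\vG(z+u)\sim\sqrt{2\pi}\,z^{z+u-1/2}e^{-z}$, which for fixed $u$ holds
uniformly as $\rRe z\to+\infty$.

\subsection{Residues} \label{ss:res}

\begin{lemma} \label{lem:limit}
The function $f(w;\lambda)$ is holomorphic and bounded on a right half-plane.
It tends to $(1-\theta x)^{-b}$ as $w\to+\infty$ along the real axis.
\end{lemma}
{\it Proof}.
If $\rRe w$ is large, then $0<\rRe\alpha<\rRe\gamma$ and
$|\rIm\alpha|\le|\rIm\gamma|$, whence $|(\alpha)_k/(\gamma)_k|\le1$ for all
$k\ge0$.
The hypergeometric series is therefore dominated by the convergent series
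$\sum_k|(b)_k|\,x^k/k!$.
Its $k$-th term tends to $(b)_k(\theta x)^k/k!$.
\hfill$\Box$\par\medskip

If $b\in\bZ_{\le0}$, then $f(w;\lambda)$ is rational in $w$ and $\lambda$ is
elementary.
From now on let $b\notin\bZ_{\le0}$, and put
\begin{equation} \label{eqn:M}
M(w;\lambda):=
\frac{\vG(1-\alpha)\,\vG(1+\alpha-\gamma)\,\vG(1+b-\gamma)}
{\vG(b)\,\vG(1-\gamma)\,\vG(2-\gamma)}\;x^{1-\gamma}(1-x)^{\gamma-\alpha-b}.
\end{equation}
This function is holomorphic and has no zeros on a left half-plane.
With $t=-\gamma$ we have $1-\alpha=\theta t+1-a$ and
$1+\alpha-\gamma=(1-\theta)t+1+a$, so Stirling's formula gives
\[
M(w;\lambda)\sim\frac{\sqrt{2\pi}}{\vG(b)}
\Big(\frac{t}{1-x}\Big)^{b-1/2}(\theta x)^{t+1}L^{(1-\theta)t+a+1/2}.
\]
Since $a+\theta-1/2=(a-a')/2$, this says that, uniformly as
$\rRe w\to-\infty$,
\begin{equation} \label{eqn:Masym}
M(w;\lambda)\sim\frac{\sqrt{2\pi}}{\vG(b)}
\Big(\frac{-\gamma}{1-x}\Big)^{b-1/2}\rho^{1-\gamma}L^{(a-a')/2}.
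\end{equation}

\begin{lemma} \label{lem:res}
The function $\sin\pi\gamma\cdot f(w;\lambda)$ is entire, and at $w=-\nu/r$,
for all large integers $\nu$,
\begin{equation} \label{eqn:res}
\sin\pi\gamma\cdot f(w;\lambda)
=\sin\pi\alpha\cdot M(w;\lambda)\,f(w^*;\lambda').
\end{equation}
In particular, $b\notin\bZ_{\le0}$ implies that $\lambda$ is non-elementary.
\end{lemma}
{\it Proof}.
The series
$f(w;\lambda)/\vG(\gamma)=\sum_k(\alpha)_k(b)_kx^k/\{k!\,\vG(\gamma+k)\}$
is entire in $w$.
At $\gamma=-\nu$ the terms with $k\le\nu$ vanish, and the others add up to
\[
\frac{(\alpha)_{\nu+1}(b)_{\nu+1}}{(\nu+1)!}\,x^{\nu+1}\,
\hgF(\alpha+\nu+1,b+\nu+1;\nu+2;x).
\]
By Euler's transformation \cite[Theorem 2.2.5]{AAR} the last series equals
$(1-x)^{\gamma-\alpha-b}f(w^*;\lambda')$.
Multiply by $\sin\pi\gamma\cdot\vG(\gamma)=\pi/\vG(1-\gamma)$ and use
$\pi\,(\alpha)_{\nu+1}=\sin\pi\alpha\cdot\vG(1-\alpha)\,\vG(1+\alpha-\gamma)$
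to get \eqref{eqn:res}.

For large $\nu$, Lemma \ref{lem:limit} applied to $\lambda'$ shows that the
right side of \eqref{eqn:res} vanishes only if $\alpha=a-\theta\nu$ is an
integer.
As $0<\theta<1$, this cannot happen for two consecutive $\nu$.
Hence there are infinitely many poles.
\hfill$\Box$

\subsection{The Periodic Factor} \label{ss:per}

Now let $\lambda$ be a non-elementary solution with GPF \eqref{eqn:GPF}, in
which $d^w=e^{\ell w}$ for some logarithm $\ell$ of $d$.
Put $\tau:=\sum u_i-\sum v_i$.
By Stirling's formula
$f(w;\lambda)\sim Ce^{\ell w}\vG(w)^{m-n}w^{\tau}$ as $w\to+\infty$, and by
Lemma \ref{lem:limit} this has a finite nonzero limit.
Taking absolute values gives $m=n$ and $\rRe\ell=\rRe\tau=0$.
The continuous phase $(\rIm\ell)\,w+(\rIm\tau)\log w$ must then converge, so
\begin{equation} \label{eqn:bal}
m=n,\qquad d^w\equiv1,\qquad \ts\sum u_i=\sum v_i,\qquad
C=(1-\theta x)^{-b}.
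\end{equation}
The reflection formula now yields $f(w;\lambda)=C\,P(w;\lambda)\,H(w)$, where
\begin{equation} \label{eqn:PH}
P(w;\lambda):=\prod_{i=1}^m\frac{\sin\pi(w+v_i)}{\sin\pi(w+u_i)},\qquad
H(w):=\prod_{i=1}^m\frac{\vG(1-w-v_i)}{\vG(1-w-u_i)}.
\end{equation}
The {\sl periodic factor} $P$ has period $1$, and $H$ is holomorphic without
zeros on a left half-plane $\Omega$.
Because $\sum u_i=\sum v_i$, we have $P\to1$ as $\rIm w\to\pm\infty$ and
$H\to1$ as $\rRe w\to-\infty$, both uniformly.

\begin{proposition} \label{prop:P}
We have $p,r\in\bZ$, $r-p\in2\bZ$, $b=1/2$ and $\rho=1$. Moreover
\begin{equation} \label{eqn:P}
P(w;\lambda)=1+K\,\frac{\sin\pi\alpha}{\sin\pi\gamma},\qquad
K:=\sqrt2\,L^{(a-a')/2}.
\end{equation}
\end{proposition}
{\it Proof}.
In $\Omega$ the poles of $P$ are those of $f(w;\lambda)$.
They are simple and lie in $\frac1r\bZ$, and there is at least one, say $w_0$.
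Then $w_0-1$ is a pole too, so $r\in\bZ$.
The function $T(w):=\sin\pi\gamma\cdot P(w;\lambda)$ is holomorphic in $\Omega$
and satisfies $T(w-1)=(-1)^rT(w)$, so it is entire.
Take any $w\in\frac1r\bZ$, apply \eqref{eqn:res} at $w-k$ and multiply by
$(-1)^{rk}$.
For all large integers $k$ we get
\begin{equation} \label{eqn:k}
C\,T(w)\,H(w-k)=\sin\pi\{\alpha+(r-p)k\}\cdot
M(w-k;\lambda)\,f(w^*+k;\lambda').
\end{equation}

First let $w=w_0$, and write $\sigma_k$ for the sine in \eqref{eqn:k}.
As $T(w_0)\ne0$, Lemma \ref{lem:limit} and \eqref{eqn:Masym} give
$\sigma_k\sim\kappa\,k^{1/2-b}\rho^{-rk}$ for some $\kappa\ne0$.
Divide the recurrence $\sigma_{k-1}+\sigma_{k+1}=2\cos\pi(r-p)\cdot\sigma_k$ by
$\sigma_k$ and let $k\to\infty$.
The result is
\[
\rho^r+\rho^{-r}=2\cos\pi(r-p).
\]
The left side is at least $2$ and the right side is at most $2$.
Hence $\rho=1$ and $r-p\in2\bZ$.
Thus $\sigma_k$ does not depend on $k$, which forces $b=1/2$.

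Now \eqref{eqn:Masym} reads $M(w;\lambda)\to K$, and
$f(w^*+k;\lambda')\to C$ by Lemma \ref{lem:limit}.
Letting $k\to\infty$ in \eqref{eqn:k} shows that $T(w)=K\sin\pi\alpha$ for every
$w\in\frac1r\bZ$.
Consequently $P(w;\lambda)-K\sin\pi\alpha/\sin\pi\gamma$ is entire.
It has period $1$ and, since $p<r$, it tends to $1$ as $\rIm w\to\pm\infty$.
By Liouville's theorem it equals $1$.
\hfill$\Box$\par\medskip

In particular Theorem \ref{thm:recall} has been reproved.

\section{Duality and the Sine Identity} \label{sec:dual}

We keep the assumptions and notation of \S\ref{ss:per}.

\subsection{Duality} \label{ss:dual}

We use the bounded case of Carlson's theorem \cite[\S2.8]{AAR}: a function
that is holomorphic and bounded on $\rRe z\ge0$ and vanishes at
$z=0,1,2,\dots$ is identically zero.

\begin{proposition} \label{prop:dual}
The dual $\lambda'$ is a non-elementary solution, and
\begin{equation} \label{eqn:dual}
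K\,f(w;\lambda)=P(w;\lambda)\,M(w;\lambda)\,f(w^*;\lambda').
\end{equation}
\end{proposition}
{\it Proof}.
Formula \eqref{eqn:dual} is equivalent to
\begin{equation} \label{eqn:dual2}
KC\,H(w)=M(w;\lambda)\,f(w^*;\lambda').
\end{equation}
Since $T(w_0)=K\sigma_k\ne0$, equation \eqref{eqn:k} says that
\eqref{eqn:dual2} holds at $w_0-k$ for all large $k$.
Both sides are holomorphic and bounded on a left half-plane, because
$H\to1$, $M\to K$ and Lemma \ref{lem:limit} applies to $\lambda'$.
By Carlson's theorem and analytic continuation they agree everywhere.

Every nonconstant gamma factor of $H/M$ has the form $\vG(kw^*+u)$, where $k$
is one of the positive integers $1$, $p$, $r-p$, $r$.
Gauss's multiplication formula therefore turns \eqref{eqn:dual2} into a GPF
for $\lambda'$.
As $1-b=1/2$, this solution is non-elementary by Lemma \ref{lem:res}.
\hfill$\Box$

\subsection{The Sine Identity} \label{ss:sine}

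All of the above now applies to $\lambda'$.
Its constant is $K':=\sqrt2\,L^{(a'-a)/2}$, so that $KK'=2$.
Passing from $(w,\lambda)$ to $(w^*,\lambda')$ replaces $(\alpha,\gamma)$ by
$(1-\alpha,2-\gamma)$. Hence
\begin{gather}
K'f(w^*;\lambda')=P(w^*;\lambda')\,M(w^*;\lambda')\,f(w;\lambda),\qquad
P(w^*;\lambda')=1-K'\,\frac{\sin\pi\alpha}{\sin\pi\gamma},
\label{eqn:dual3}\\
M(w^*;\lambda')=
\frac{\vG(\alpha)\,\vG(\gamma-\alpha)\,\vG(\gamma-1/2)}
{\sqrt\pi\,\vG(\gamma-1)\,\vG(\gamma)}\;x^{\gamma-1}(1-x)^{\alpha-\gamma+1/2}.
\label{eqn:M*}
\end{gather}

\begin{proposition} \label{prop:sine}
For all $w\in\bC$,
\begin{equation} \label{eqn:sine}
\sin\pi\{(r-2p)w-2a\}=(K'-K)\sin\pi(pw+a).
\end{equation}
\end{proposition}
{\it Proof}.
Write $A:=\pi\alpha$ and $G:=\pi\gamma$.
By \eqref{eqn:M}, \eqref{eqn:M*} and the reflection formula,
\[
M(w;\lambda)\,M(w^*;\lambda')=\frac{\sin^2G}{\sin A\,\sin(G-A)\,\cos G}.
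\]
Multiply \eqref{eqn:dual} by the first equation of \eqref{eqn:dual3} and cancel
the two hypergeometric functions.
What remains is
\[
(\sin G+K\sin A)(\sin G-K'\sin A)=2\sin A\,\sin(G-A)\,\cos G.
\]
In view of $KK'=2$, this can be written as
\begin{align*}
(K'-K)\sin A\sin G
&=\sin^2G-2\sin^2A-2\sin A\cos G\,(\sin G\cos A-\cos G\sin A)\\
&=\sin^2G\cos2A-\sin G\cos G\sin2A\\
&=\sin G\,\sin(G-2A).
\end{align*}
Division by $\sin G$ gives \eqref{eqn:sine}.
\hfill$\Box$\par\medskip

\noindent{\it Proof of the necessity in Theorem $\ref{thm:list}$}.
Suppose first that $K=K'$.
Then the left side of \eqref{eqn:sine} vanishes identically, so $r=2p$.
In this case $a'=-a$ and $L=1/(1-x)>1$, so $1=K/K'=L^{2a}$ gives $a=0$.
The equation $\rho=1$ reads $x^2=4(1-x)$, that is, $x=2\sqrt2-2$.
Finally $p=r-p$ is even, and $\lambda=(p/2)\lambda_3$.

Suppose next that $K\ne K'$.
Comparing frequencies and amplitudes in \eqref{eqn:sine}, we find
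$|r-2p|=p$ and $|K'-K|=1$.
As $r>p$, the first equation gives $r=3p$.
Then $\rho=1$ reads $4x^3=27(1-x)^2$, so $x=3/4$, $L=8$ and
$K=\sqrt2\cdot8^{a-1/6}=8^a$.
The second equation and $KK'=2$ give $K=1$ or $K=2$.
Hence $a=0$ or $a=1/3$, and $\lambda$ is $p\lambda_1$ or $p\lambda_2$.
\hfill$\Box$\par\medskip

\noindent{\it Proof of Theorem $\ref{thm:a-x}$}.
Assertion (1) is Proposition \ref{prop:dual}, and assertion (3) is the equation
$\rho=1$ of Proposition \ref{prop:P}.
The number $p(s-1)=r-p$ is even by the latter proposition.
The rest of assertion (2) holds with $(s,j,j')=(3,0,1)$, $(3,1,0)$, $(2,0,0)$
for the multiples of $\lambda_1$, $\lambda_2$, $\lambda_3$ respectively.
\hfill$\Box$

\section{Explicit Formulas and Reciprocity} \label{sec:explicit}

It remains to write down the GPFs.
In the notation of \S\ref{sec:results}, Gauss's multiplication formula takes the
two forms
\begin{equation} \label{eqn:GMF}
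\begin{split}
\vG(kw+u)&=\const\cdot k^{kw}\,\vG_{[u]_k}(w),\\
\vG(1-kw-u)&=\const\cdot k^{-kw}\prod_{v\in[u]_k}\vG(1-w-v),
\end{split}
\end{equation}
where ``const'' stands for a nonzero factor independent of $w$.

\subsection{Dual and Reciprocal Formulas} \label{ss:recip}

\begin{lemma} \label{lem:gpfs}
Suppose that a non-elementary solution $\lambda\in\cI$ satisfies the first
formula in \eqref{eqn:gpfs}, for a multiset $V$ with $[a]_p\subset V\subset U$.
Then all assertions of Theorem $\ref{thm:gpf}$ hold with $V^*:=U\setminus V$,
and $C'=C$.
\end{lemma}
{\it Proof}.
We apply \eqref{eqn:GMF} to \eqref{eqn:M}.
The exponential factors combine into $\rho^{-rw}=1$, so
\[
M(w;\lambda)=\const\cdot
\frac{\prod_{v\in U}\vG(1-w-v)}{\vG_{[0]_r}(w^*)\prod_{u\in[0]_r}\vG(1-w-u)}.
\]
By \eqref{eqn:PH} and \eqref{eqn:dual2} it follows that
\[
f(w^*;\lambda')=\const\cdot
\frac{\vG_{[0]_r}(w^*)}{\prod_{v\in V^*}\vG(1-w-v)}
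=\const\cdot\frac{\vG_{[0]_r}(w^*)}{\vG_{V'}(w^*)}.
\]
This is the second formula in \eqref{eqn:gpfs}.
The cardinalities, the sums and the equality $C'=C$ come from \eqref{eqn:bal},
applied to $\lambda$ and $\lambda'$.

For the reciprocal, note that
$f(w+c;\check\lambda)=\hgF(1-\alpha,\frac12;\gamma-\alpha+\frac12;1-x)$.
The classical connection formula \cite[\S15.10(ii)]{OLBC} states that
\begin{align*}
f(w+c;\check\lambda)
&=\frac{\vG(\gamma-1)\,\vG(\gamma-\alpha+\frac12)}
{\vG(\gamma-\alpha)\,\vG(\gamma-\frac12)}\,f(w^*;\lambda')\\
&\quad+\frac{\vG(1-\gamma)\,\vG(\gamma-\alpha+\frac12)}
{\sqrt\pi\,\vG(1-\alpha)}\,x^{\gamma-1}(1-x)^{\alpha-\gamma+1/2}f(w;\lambda).
\end{align*}
Its two coefficients are $N(w)/M(w^*;\lambda')$ and
$N(w)\sin\pi\alpha/\sin\pi\gamma$, where
\[
N(w):=\frac{\vG(\alpha)\,\vG(\gamma-\alpha+\frac12)}{\sqrt\pi\,\vG(\gamma)}\,
x^{\gamma-1}(1-x)^{\alpha-\gamma+1/2}.
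\]
When \eqref{eqn:dual3} is substituted, the sine terms cancel and we are left
with $f(w+c;\check\lambda)=N(w)f(w;\lambda)/K'$.
Using \eqref{eqn:GMF} and $\rho=1$ once more, we have
$N(w)=\const\cdot\vG_{[a]_p}(w)\,\vG_{[0]_{r-p}}(w+c)/\vG_{[0]_r}(w)$.
The third formula in \eqref{eqn:gpfs} follows.
\hfill$\Box$

\subsection{The Three Primitive Solutions} \label{ss:exist}

\begin{lemma} \label{lem:exist}
Formulas \eqref{eqn:three} hold.
Every multiple of $\lambda_1$, $\lambda_2$ or $\lambda_3$ satisfies the
hypothesis of Lemma $\ref{lem:gpfs}$.
\end{lemma}
{\it Proof}.
For $w>0$, Euler's integral gives
\[
f(w;\lambda_1)=\frac{\vG(3w)}{\vG(w)\,\vG(2w)}
\int_0^1\frac{\{t(1-t)^2\}^w\,dt}{t(1-t)\sqrt{1-3t/4}}.
\]
The function $y=\frac{27}{4}t(1-t)^2$ maps each of $(0,\frac13)$ and
$(\frac13,1)$ bijectively onto $(0,1)$, and satisfies
\[
1-y=(1-3t)^2(1-3t/4),\qquad \frac{dy}{y}=\frac{(1-3t)\,dt}{t(1-t)}.
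\]
So the integral equals $2\,(4/27)^w\int_0^1y^{w-1}(1-y)^{-1/2}dy$.
Evaluating this beta integral and applying the multiplication formula, we
obtain \eqref{eqn:sol1}.

For $\lambda_3$ we use a quadratic transformation
\cite[\S15.8(iii)]{OLBC} and Bailey's sum \cite[\S15.4(iii)]{OLBC}:
\begin{align*}
\hgF(2w,\tfrac12;4w;x)&=(1-x/2)^{-1/2}\,
\hgF\big(\tfrac14,\tfrac34;2w+\tfrac12;x^2/(2-x)^2\big),\\
\hgF(\tfrac14,\tfrac34;2w+\tfrac12;\tfrac12)&=
\frac{\vG(w+1/4)\,\vG(w+3/4)}{\vG(w+3/8)\,\vG(w+5/8)}.
\end{align*}
At $x=2\sqrt2-2$ we have $x^2/(2-x)^2=1/2$, and \eqref{eqn:sol3} results.

Thus $\lambda_1$ and $\lambda_3$ are solutions, non-elementary by Lemma
\ref{lem:res}.
They satisfy the hypothesis of Lemma \ref{lem:gpfs} with the multisets in the
first and third rows below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & [a]_p & V & V^*=U\setminus V\\ \hline
\lambda_1 & \{0\} & \{0,\frac12,\frac12\} & \{-\frac16,0,\frac16\}\\
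\lambda_2 & \{\frac13\} & \{\frac16,\frac13,\frac12\} &
\{-\frac16,-\frac16,\frac13\}\\
\lambda_3 & \{0,\frac12\} & \{0,\frac38,\frac12,\frac58\} &
\{-\frac18,0,\frac18,\frac12\}
\end{array}
\]
Since $\lambda_2=\lambda_1'$, Lemma \ref{lem:gpfs} applied to $\lambda_1$ gives
\eqref{eqn:sol2}, and with it the second row.

Finally, pass from $\lambda$ to $k\lambda$.
This replaces each element $u$ of $[0]_r$, $[a]_p$ and $U$ by the $k$ elements
of $[u]_k$.
By \eqref{eqn:GMF} the same rule applied to $V$ gives the GPF of
$f(w;k\lambda)=f(kw;\lambda)$; the factors $k^{kw}$ cancel because $|V|=r$.
The inclusions $[a]_p\subset V\subset U$ are preserved.
\hfill$\Box$\par\medskip

\noindent{\it Proofs of Theorems $\ref{thm:list}$, $\ref{thm:gpf}$ and
$\ref{thm:degree}$}.
Lemma \ref{lem:exist} is the sufficiency in Theorem \ref{thm:list}, whose
necessity was proved in \S\ref{ss:sine}.
Theorem \ref{thm:gpf} then follows from Lemmas \ref{lem:gpfs} and
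\ref{lem:exist}.
By Theorem \ref{thm:list}, the primitive non-elementary solutions in $\cI$ are
$\lambda_1,\lambda_2,\lambda_3$, and $(s,\deg x)$ is always $(3,1)$ or $(2,2)$.
For $s=3$ the lower bound in Theorem \ref{thm:degree} is
$2\log2/(1+\log2)<1$, so that theorem holds as well.
\hfill$\Box$

\begin{remark}
On the way to their degree estimate, Iwasaki and Kusakabe bound the degrees of
the nontrivial roots of a trinomial equivalent to $\varphi_s$, for every
$s\ge3$ and whether or not a solution exists \cite[Theorem 5.2]{IK}.
That statement about polynomials is neither used nor reproved here.
By Theorem \ref{thm:list}, no $s\ge4$ belongs to a non-elementary solution in
$\cI$.
\end{remark}

\end{document}
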